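\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath, amssymb, amsthm}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Reals}{{\mathbb R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\implc}[1]{\xrightarrow{#1}}
\newcommand{\LAE}{$\mathsf{LAE}^q$}
\newcommand{\pLAE}{$\mathbf{LAE}$}
\newcommand{\Rule}[1]{\text{(#1)}\quad}

\begin{document}

\title{A short completeness proof for the logic of \\ approximate entailment in quasimetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A statement of the logic \LAE{} says that all worlds with one property lie within a given distance of the worlds with another property, distances being measured by a quasimetric. T.~Vetterlein has shown that a calculus of six rules is complete for finite theories. His proof uses transformations of derivations, an infinite chain of conservative extensions, and Stone duality.

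We give a direct proof of about one page. The countermodel is finite, and its quasimetric is read off from a single numerical function on the worlds. We also observe that the soundness of one rule requires a condition that is missing from the original statement, and we determine this condition exactly.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A rule of thumb can be useful even if its conclusion is never exactly true. It is often enough that, whenever the premise $\alpha$ holds, a small change of the situation would make the conclusion $\beta$ hold. E.~Ruspini \cite{Rus} made this idea precise by modelling properties as sets of worlds and measuring how much two worlds resemble each other. If resemblance is expressed by a distance, one arrives at statements
\[ \alpha \implc{d} \beta, \]
asserting that each $\alpha$-world has distance at most $d$ from the set of $\beta$-worlds.

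Logics built on Ruspini's proposal are studied, among other places, in \cite{DPEGG,EGGR,EGRV}; a survey is \cite{EGRV2}. The calculus of \cite{EGRV} is formulated for a fixed finite set of variables. Two of its axioms refer to the maximal elementary conjunctions, or m.e.c.s, which serve as names of single worlds. Vetterlein \cite{Vet1} considered the logic \LAE, which has infinitely many variables and is interpreted in quasimetric spaces. His main result \cite[Thm.~5.9]{Vet1} is that six elementary rules, none of which mentions m.e.c.s, derive all consequences of a finite theory. In the sequel \cite{Vet2}, he treats metric spaces, by means of a representation of the points of a quasimetric space as disjoint closed subsets of a metric space.\footnote{Our account of \cite{Vet2} is based on its abstract. The detailed comparisons below refer to \cite{Vet1}.}

The proof in \cite{Vet1} has four stages. Derivations are translated into weighted forests and back. A series of lemmas brings these forests into special forms. The theory is then enlarged infinitely often by new variables, and the forests are used to show that each step is conservative. Finally, a quasimetric is constructed on the Stone space of the resulting Lindenbaum algebra. The present paper gives a proof that needs none of these stages.

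Let us see where the difficulty lies. Let $w$ be the formula $\phi \land \lnot\psi \land \lnot\chi$. The theory $\{\phi \implc{1} \psi \lor \chi\}$ proves $w \implc{1} \psi \lor \chi$, but it proves neither $w \implc{1} \psi$ nor $w \implc{1} \chi$. A model of the theory that refutes both of the latter statements must contain two different $w$-worlds. The new variables of \cite{Vet1} perform such splittings, and most of the work goes into showing that they do no harm.

For completeness, however, it suffices to refute one unprovable statement $\zeta \implc{r} \eta$ at a time, and then nothing has to be split. We take as worlds the consistent m.e.c.s in the finitely many relevant variables, and we assign to each world a \emph{height}: its best provable bound on the distance from $\eta$. Going down costs the difference of the heights, whereas going up costs next to nothing. If the theory demands a $\beta$-world near to a given world, the highest $\beta$-world meets the demand. On the other hand, some $\zeta$-world has height greater than $r$, and all $\eta$-worlds have height $0$.

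The ingredients are familiar. Consistent m.e.c.s are the worlds also in the completeness proof of \cite{EGRV}, as presented in \cite[Thm.~2.4]{VEG}. There, two worlds are compared by the best degree to which one provably implies the other, and this is what calls for the additional axioms. The truncated difference of reals is Lawvere's basic example of a non-symmetric distance \cite{Law}, and our height plays the role of a potential in shortest-path duality; see, e.g., \cite{Sch}. The finite sums of the degrees in a theory already appear in \cite[Lemma~5.1]{Vet1}. What we add is the choice of a distance that depends on the statement to be refuted. No result of the cited works is used in our proofs.

One correction is necessary. With the definitions of \cite{Vet1} read literally, the rule (R2) is unsound, and so the easy direction of \cite[Thm.~5.9]{Vet1} fails as printed. We prove the completeness direction exactly as stated there, and we prove soundness for precisely those models for which it is true. They include all models over min-spaces, so that we obtain both directions of the min-space version of the theorem, which is stated in \cite{Vet1} as well.

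Section~\ref{sec:logic} recalls the semantics, and Section~\ref{sec:calculus} deals with the calculus and its soundness. The completeness proof consists of two lemmas in Section~\ref{sec:height} and the definition of the quasimetric in Section~\ref{sec:completeness}. Section~\ref{sec:line} is a supplement: we move the countermodels to the real line, and we show that the literal semantics is axiomatised by the five rules other than (R2). Section~\ref{sec:conclusion} closes with a remark on infinite theories.

\section{The logic \LAE}
\label{sec:logic}

We use the definitions of \cite{Vet1}. Let $\Reals^+ = [0,\infty)$. Addition is extended to $[0,\infty]$ in the usual way, and the infimum or minimum of the empty set is $\infty$.

\begin{definition}
A \emph{quasimetric space} is a non-empty set $W$ with a map $q \colon W \times W \to [0,\infty]$ such that, for all $x,y,z \in W$,
\begin{itemize}
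\item[(M1)] $q(x,y) = 0$ if and only if $x = y$;
\item[(M2)] $q(x,z) \leq q(x,y) + q(y,z)$.
\end{itemize}
For $x \in W$, $B \subseteq W$, and $d \in \Reals^+$, we put
\[ q(x,B) = \inf_{y \in B} q(x,y), \qquad U_d(B) = \{ x \in W \colon q(x,B) \leq d \}. \]
If this infimum is attained whenever $B \neq \emptyset$, we speak of a \emph{min-space}.
\end{definition}

\emph{Boolean formulas} are formed from countably infinitely many variables and the constants $\bot, \top$ by means of $\land, \lor, \lnot$. Tautologies are meant in the classical sense. An \emph{implication} is an expression $\alpha \implc{d} \beta$ with Boolean formulas $\alpha, \beta$ and a \emph{degree} $d \in \Reals^+$. Sets of implications are called \emph{theories}.

\begin{definition}
A \emph{model} over a quasimetric space $(W,q)$ is a Boolean algebra $\mathcal B$ of subsets of $W$ that is mapped into itself by each $U_d$, $d \in \Reals^+$. An \emph{evaluation} is a map $v$ from the Boolean formulas to a model that takes $\land, \lor, \lnot, \bot, \top$ to intersection, union, complement, $\emptyset$, and $W$. It \emph{satisfies} $\alpha \implc{d} \beta$ if
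\[ v(\alpha) \subseteq U_d(v(\beta)). \]
A theory $\T$ \emph{entails} an implication $\Phi$ in a class of models if each evaluation in one of these models that satisfies all members of $\T$ satisfies $\Phi$. Entailment in the class of all models is called \emph{semantic entailment in} \LAE.
\end{definition}

The power set of a quasimetric space is always a model, and all our countermodels will be of this kind.

We need one notion that does not occur in \cite{Vet1}. Call a model $\mathcal B$ \emph{closed} if $U_0(B) = B$ for all $B \in \mathcal B$. Every finite space is a min-space, and by (M1) every model over a min-space is closed.

\section{The calculus \pLAE{} and its soundness}
\label{sec:calculus}

\begin{definition}[{\cite[Def.~3.1]{Vet1}}]
The calculus \pLAE{} has the following rules, for Boolean formulas $\alpha, \beta, \gamma$ and $c, d \in \Reals^+$:
\begin{gather*}
\Rule{R1} \alpha \implc{0} \beta \;\text{ if $\alpha \to \beta$ is a tautology}
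\qquad
\Rule{R2} \frac{\alpha \implc{0} \beta}{\alpha \land \gamma \implc{0} \beta \land \gamma} \\[1ex]
\Rule{R3} \frac{\alpha \implc{c} \beta}{\alpha \implc{d} \beta} \;\text{ if $d \geq c$}
\qquad
\Rule{R4} \frac{\alpha \implc{c} \bot}{\alpha \implc{0} \bot} \\[1ex]
\Rule{R5} \frac{\alpha \implc{c} \gamma \quad \beta \implc{c} \gamma}{\alpha \lor \beta \implc{c} \gamma}
\qquad
\Rule{R6} \frac{\alpha \implc{c} \beta \quad \beta \implc{d} \gamma}{\alpha \implc{c+d} \gamma}
\end{gather*}
The notation $\T \vdash \Phi$ means that $\Phi$ is obtained from members of $\T$ by finitely many applications of these rules.
\end{definition}

A rule is \emph{sound} in a model if every evaluation in this model that satisfies its assumptions satisfies its conclusion.

\begin{proposition} \label{prop:soundness}
The rules other than {\rm (R2)} are sound in all models. The rule {\rm (R2)} is sound in a model if and only if the model is closed.
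\end{proposition}

\begin{proof}
For (R1), (R3), and (R5), this is immediate from the definitions, and for (R4) we use that $U_c(\emptyset) = \emptyset$. As to (R6), let $A \subseteq U_c(B)$, $B \subseteq U_d(C)$, and $x \in A$. Given $\delta > 0$, there are $y \in B$ and $z \in C$ with $q(x,y) \leq c + \delta$ and $q(y,z) \leq d + \delta$. Hence $q(x,C) \leq c + d + 2\delta$ by (M2), and it follows that $x \in U_{c+d}(C)$.

In a closed model, $\alpha \implc{0} \beta$ is satisfied exactly if $v(\alpha) \subseteq v(\beta)$, so (R2) is sound. If a model contains a set $B$ with $U_0(B) \neq B$, take variables $\phi, \psi$ and put $v(\phi) = U_0(B) \setminus B$ and $v(\psi) = B$. Then $\phi \implc{0} \psi$ is satisfied. But $\phi \land \phi \implc{0} \psi \land \phi$ is not, because $v(\phi) \neq \emptyset = v(\psi \land \phi)$.
\end{proof}

The power set of the Euclidean line is a model that is not closed, as $B = (0,1]$ shows. Thus the restriction in Proposition~\ref{prop:soundness}, which is absent from \cite[Prop.~3.2]{Vet1}, cannot be avoided.

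\section{Worlds and their heights}
\label{sec:height}

Throughout this section, we fix a finite theory $\T$ and an implication $\zeta \implc{r} \eta$ that is not provable from $\T$.

Let $\phi_1, \ldots, \phi_n$ be the variables occurring in $\T$, $\zeta$, or $\eta$. A \emph{m.e.c.} is a formula $\lambda_1 \land \ldots \land \lambda_n$ in which each $\lambda_i$ is $\phi_i$ or $\lnot\phi_i$; for $n = 0$, this is $\top$. A m.e.c.\ describes a truth assignment, where we regard all further variables as false. We put
\begin{align*}
W \;&=\; \{ w \colon \text{$w$ is a m.e.c.\ and } \T \nvdash w \implc{0} \bot \}, \\
v(\alpha) \;&=\; \{ w \in W \colon \text{$\alpha$ is true under $w$} \}.
\end{align*}
The set $W$ is finite, and $v$ takes the connectives to the corresponding set operations. If $\alpha$ is a formula in $\phi_1, \ldots, \phi_n$, then $w \to \alpha$ is a tautology for $w \in v(\alpha)$, and $w \to \lnot\alpha$ is a tautology for $w \in W \setminus v(\alpha)$.

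The first lemma says that we may argue by cases.

\begin{lemma} \label{lem:cases}
Let $\alpha, \beta$ be formulas in $\phi_1, \ldots, \phi_n$ and let $d \in \Reals^+$. Then $\T \vdash \alpha \implc{d} \beta$ if and only if $\T \vdash w \implc{d} \beta$ for all $w \in v(\alpha)$.
\end{lemma}

\begin{proof}
The ``only if'' part follows from (R1) and (R6). For the converse, note that $\T \vdash \bot \implc{d} \beta$ by (R1) and (R3). By (R6), we get $\T \vdash w \implc{d} \beta$ for each m.e.c.\ $w \notin W$, and so, by assumption, for each m.e.c.\ under which $\alpha$ is true. As $\alpha$ is classically equivalent to the disjunction of $\bot$ and these m.e.c.s, the claim follows by (R5), (R1), and (R6).
\end{proof}

Let $\epsilon$ be the least non-zero degree occurring in $\T$, or $1$ if there is none. Let $S$ be the set of finite sums of degrees occurring in $\T$, with repetitions allowed and including the empty sum $0$. A sum not exceeding $m$ has at most $m/\epsilon$ non-zero terms, taken from a finite set. Hence the bounded subsets of $S$ are finite, and the following definition makes sense.

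\begin{definition}
The \emph{height} of $w \in W$ is
\[ h(w) \;=\; \min \{ s \in S \colon \T \vdash w \implc{s} \eta \} \;\in\; S \cup \{\infty\}. \]
\end{definition}

By (R3) and Lemma~\ref{lem:cases}, we have for any formula $\alpha$ in $\phi_1, \ldots, \phi_n$ and any $t \in \Reals^+$:
\begin{equation} \label{fml:bound}
\text{if $h(w) \leq t$ for all $w \in v(\alpha)$, then $\T \vdash \alpha \implc{t} \eta$.}
\end{equation}

\begin{lemma} \label{lem:height}
The following statements hold.
\begin{itemize}
\item[\rm (i)] $h(y) = 0$ for all $y \in v(\eta)$.
\item[\rm (ii)] $h(z) > r$ for some $z \in v(\zeta)$. In particular, $W \neq \emptyset$.
\item[\rm (iii)] If $\alpha \implc{d} \beta$ is in $\T$ and $x \in v(\alpha)$, then $h(x) \leq d + h(y)$ for some $y \in v(\beta)$.
\item[\rm (iv)] If $\alpha \implc{0} \beta$ is in $\T$, then $v(\alpha) \subseteq v(\beta)$.
\end{itemize}
\end{lemma}

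\begin{proof}
Part (i) holds by (R1). Part (ii) follows from (\ref{fml:bound}), because $\T \nvdash \zeta \implc{r} \eta$.

(iii) By Lemma~\ref{lem:cases}, $\T \vdash x \implc{d} \beta$. If $v(\beta)$ were empty, the same lemma would give $\T \vdash \beta \implc{0} \bot$, and (R6) and (R4) would give $\T \vdash x \implc{0} \bot$, contrary to $x \in W$. So we can choose $y \in v(\beta)$ of maximal height. If $h(y) = \infty$, we are done. Otherwise, $\T \vdash \beta \implc{h(y)} \eta$ by (\ref{fml:bound}), and hence $\T \vdash x \implc{d + h(y)} \eta$ by (R6). Since $d + h(y) \in S$, we conclude that $h(x) \leq d + h(y)$.

(iv) Suppose that $x \in v(\alpha) \setminus v(\beta)$. Then $x \to \alpha \land x$ and $\beta \land x \to \bot$ are tautologies, and $\T \vdash \alpha \land x \implc{0} \beta \land x$ by (R2). Now (R1) and (R6) give $\T \vdash x \implc{0} \bot$, contrary to $x \in W$.
\end{proof}

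\section{The completeness theorem for \LAE}
\label{sec:completeness}

It remains to turn differences of heights into distances.

\begin{theorem} \label{thm:completeness}
For a finite theory $\T$ and an implication $\Phi$, the following are equivalent:
\begin{itemize}
\item[\rm (a)] $\T \vdash \Phi$.
\item[\rm (b)] $\T$ entails $\Phi$ in the closed models.
\item[\rm (c)] $\T$ entails $\Phi$ in the models over min-spaces.
\item[\rm (d)] $\T$ entails $\Phi$ in the models over finite quasimetric spaces.
\end{itemize}
In particular, if $\T$ semantically entails $\Phi$ in \LAE, then $\T \vdash \Phi$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:soundness}, (a) implies (b). Each of the three classes of models contains the next one, so (b) implies (c) and (c) implies (d). Likewise, semantic entailment in \LAE{} implies (d).

To see that (d) implies (a), let $\Phi$ be $\zeta \implc{r} \eta$ and assume $\T \nvdash \Phi$. Take $W$, $v$, $\epsilon$, and $h$ from Section~\ref{sec:height}. We put $q(x,x) = 0$ and, for distinct $x, y \in W$,
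\begin{equation} \label{fml:q}
q(x,y) \;=\; \min \{ t \in [\epsilon,\infty] \colon h(x) \leq t + h(y) \}.
\end{equation}
This value is $\max\{\epsilon,\, h(x) - h(y)\}$ if $h(y)$ is finite, and $\epsilon$ otherwise. For all $x, y \in W$, we then have
\begin{equation} \label{fml:descent}
h(x) \;\leq\; q(x,y) + h(y).
\end{equation}

\emph{$q$ is a quasimetric.} (M1) holds because $\epsilon > 0$. (M2) is trivial if two of $x, y, z$ coincide. Otherwise, $t = q(x,y) + q(y,z)$ is at least $\epsilon$, and two applications of (\ref{fml:descent}) give $h(x) \leq t + h(z)$. Hence $q(x,z) \leq t$ by (\ref{fml:q}). Thus $v$ is an evaluation in the power set of a finite quasimetric space.

\emph{$v$ satisfies $\T$.} Let $\alpha \implc{d} \beta$ be in $\T$ and let $x \in v(\alpha)$. If $d = 0$, then $x \in v(\beta)$ by Lemma~\ref{lem:height}(iv). If $d > 0$, then $d \geq \epsilon$, and the world $y \in v(\beta)$ provided by Lemma~\ref{lem:height}(iii) fulfils $q(x,y) \leq d$. In both cases, $x \in U_d(v(\beta))$.

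\emph{$v$ does not satisfy $\Phi$.} By Lemma~\ref{lem:height}(ii), there is a $z \in v(\zeta)$ with $h(z) > r$. By (\ref{fml:descent}) and Lemma~\ref{lem:height}(i), $q(z,y) \geq h(z)$ for all $y \in v(\eta)$. Hence $q(z, v(\eta)) \geq h(z) > r$.
\end{proof}

The countermodel has at most $2^n$ worlds, where $n$ is the number of variables in $\T$ and $\Phi$.

Nothing is lost by treating each $\Phi$ separately. Unless $\T$ proves every implication, we may form the disjoint union of all these countermodels, with distance $\infty$ between different components. This is a min-space, and an implication is satisfied in it if and only if it is satisfied in each component. Hence a single evaluation satisfies exactly the implications provable from $\T$.

\section{Countermodels on the real line}
\label{sec:line}

Lemma~\ref{lem:height} has two further consequences. In this section, subsets of $\Reals$ carry the Euclidean metric.

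First, the distance may be taken to be symmetric, which is the case considered in \cite{Vet2}, and even Euclidean. To this end, we pair each world with a real parameter. A product with $\Reals^+$ also underlies Vitolo's representation of quasimetric spaces \cite{Vit}.

\begin{proposition} \label{prop:line}
A finite theory $\T$ proves an implication $\Phi$ if and only if it entails $\Phi$ in the models over finite subsets of $\Reals$.
\end{proposition}

\begin{proof}
The ``only if'' part follows from Proposition~\ref{prop:soundness}. Let $\Phi$ be an implication $\zeta \implc{r} \eta$ that is not provable from $\T$. We use the notation of Section~\ref{sec:height}. Take $z$ from Lemma~\ref{lem:height}(ii) and a real $m$ with $r < m \leq h(z)$. The set $L = \{ \max\{m - s, 0\} \colon s \in S \}$ is finite, and hence so is
\[ P \;=\; \{ (x,t) \in W \times L \colon t \leq h(x) \}. \]
Choose $\kappa$ with $r/m < \kappa < 1$, and then $\delta > 0$ with $\delta \leq (1-\kappa)\epsilon$ and $\delta < \kappa m - r$. Let $f \colon P \to \Reals$ be an injective map such that $f(x,t) \in [\kappa t, \kappa t + \delta]$ for all $(x,t) \in P$. Then
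\[ v'(\alpha) \;=\; \{ f(x,t) \colon (x,t) \in P, \; x \in v(\alpha) \} \]
defines an evaluation in the power set of $f(P)$.

By Lemma~\ref{lem:height}(iv), $v'$ satisfies the members of $\T$ of degree $0$. Let $\alpha \implc{d} \beta$ be in $\T$, where $d \geq \epsilon$, and let $f(x,t) \in v'(\alpha)$. Take $y \in v(\beta)$ from Lemma~\ref{lem:height}(iii) and put $t' = \max\{t - d, 0\}$. Then $t' \in L$ and $t' \leq h(y)$. So $f(y,t') \in v'(\beta)$, and
\[ |f(x,t) - f(y,t')| \;\leq\; \kappa d + \delta \;\leq\; d. \]
Hence $v'$ satisfies $\T$. Finally, $v'(\eta) \subseteq [0,\delta]$ by Lemma~\ref{lem:height}(i), whereas $v'(\zeta)$ contains the point $f(z,m) \geq \kappa m > r + \delta$. Hence $v'$ does not satisfy $\Phi$.
\end{proof}

Second, instead of restricting the models so as to make (R2) sound, we may keep all models and omit this rule.

\begin{proposition} \label{prop:literal}
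A finite theory $\T$ semantically entails an implication $\Phi$ in \LAE{} if and only if $\Phi$ is provable from $\T$ without {\rm (R2)}.
\end{proposition}

\begin{proof}
The ``if'' part follows from Proposition~\ref{prop:soundness}. Let $\Phi$ be an implication $\zeta \implc{r} \eta$ that is not provable from $\T$ without (R2). We repeat Section~\ref{sec:height}, reading $\vdash$ as provability without (R2). This rule was used only for part (iv) of Lemma~\ref{lem:height}, so parts (i)--(iii) remain valid.

Choose pairwise disjoint dense sets $D_x \subseteq \Reals$, $x \in W$, for instance distinct cosets of $\mathbb Q$. Put
\[ E_x \;=\; D_x \cap (-\infty, h(x)), \qquad v'(\alpha) \;=\; \bigcup_{x \in v(\alpha)} E_x. \]
Then $v'$ is an evaluation in the power set of $\bigcup_{x \in W} E_x$.

Let $\alpha \implc{d} \beta$ be in $\T$, let $x \in v(\alpha)$, and let $t \in E_x$. By (iii), there is a $y \in v(\beta)$ such that $t - d < h(y)$. Thus $t - d$ is a limit of points of $E_y$, and $t$ has distance at most $d$ from $v'(\beta)$. Hence $v'$ satisfies $\T$. But $v'(\eta) \subseteq (-\infty,0)$ by (i), and $v'(\zeta)$ contains a number greater than $r$ by (ii). Hence $v'$ does not satisfy $\Phi$.
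\end{proof}

\section{Conclusion}
\label{sec:conclusion}

To refute $\zeta \implc{r} \eta$, a model has to keep track of the distances from $\eta$ only. All other distances may be made small, and this helps to satisfy the theory, because implications impose upper bounds only. This is why the completeness of \pLAE{} can be shown without analysing the structure of derivations. It is also the reason why one dimension suffices. The question of a logic for Euclidean sets of worlds, raised at the end of \cite{Vet1}, is answered for finite such sets by Proposition~\ref{prop:line}: the calculus is again \pLAE.

The finiteness of $\T$ gave us finitely many worlds, a least non-zero degree, and the minimum in the definition of the height. This hypothesis cannot be dropped, for a reason that is common in real-valued logics. For distinct variables $\phi$ and $\psi$, the theory $\{ \phi \implc{1 + 1/k} \psi \colon k \geq 1 \}$ entails $\phi \implc{1} \psi$ in all models. A derivation would use only the members with $k \leq N$, for some $N \geq 1$. These are satisfied in the two-point space $\{0, 1 + 1/N\}$ by $v(\phi) = \{0\}$ and $v(\psi) = \{1 + 1/N\}$, while $\phi \implc{1} \psi$ is not. By Proposition~\ref{prop:soundness}, no derivation exists. A treatment of arbitrary theories therefore requires an infinitary rule or an approximate notion of completeness.

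\end{document}
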